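# A short proof of global attraction to solitary waves for the Klein–Gordon equation with mean field interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. I. Komech and A. A. Komech proved that every finite energy solution of the Klein–Gordon equation with a polynomial mean field interaction approaches the set of solitary waves, locally in $H^{1-\varepsilon}\oplus H^{-\varepsilon}$ for every $\varepsilon>0$. We give a short, self-contained proof under the same hypotheses. Duhamel's formula and the spectral theorem replace the Fourier–Laplace analysis of the solution. The Titchmarsh convolution theorem, which the original proof quotes, is proved in one paragraph. A brief additional argument gives attraction in the local energy norm, $\varepsilon=0$.

## 1. Introduction

### The theorem

Let $n\ge1$ and $m>0$, and let $\rho\not\equiv0$ be a real Schwartz function on $\mathbb R^n$. Write $\langle u,w\rangle=\int\bar u w\,dx$. Let $\Lambda=(m^2-\Delta)^{1/2}$, with symbol $\lambda(\xi)=(m^2+|\xi|^2)^{1/2}$. Consider
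$$
\ddot\psi+\Lambda^2\psi=F(\langle\rho,\psi\rangle)\,\rho,\qquad \Psi=(\psi,\dot\psi)\in C(\mathbb R,\mathcal E),\tag{1}
$$
where $\mathcal E=H^1\oplus L^2$ and $\|\Psi\|_{\mathcal E}^2=\|\Lambda\psi\|_2^2+\|\dot\psi\|_2^2$. The hypotheses are those of [1].

**(H1)** $F=-\nabla U$, where $U(z)=\sum_{l=1}^p a_l|z|^{2l}$ with $a_l\in\mathbb R$, $p\ge2$ and $a_p>0$. Thus
$$F(z)=-\sum_{l=1}^p 2l\,a_l\,z^l\bar z^{\,l-1}.$$

**(H2)** The set $Z=\{\omega\in\mathbb R:\ |\omega|>m,\ \hat\rho(\xi)=0\text{ whenever }\lambda(\xi)=|\omega|\}$ is finite, and
$$
\sigma(\omega):=(2\pi)^{-n}\int\frac{|\hat\rho(\xi)|^2}{\lambda(\xi)^2-\omega^2}\,d\xi\ne0\qquad\text{for all }\omega\in Z.
$$

Let $\mathbf S$ be the set of pairs $(\phi,-i\omega\phi)$, with $\phi\in H^1$ and $\omega\in\mathbb R$, such that $e^{-i\omega t}\phi$ solves (1). Let $\operatorname{dist}_\varepsilon$ denote distance in the norm
$$
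\sum_{R=1}^\infty2^{-R}\Big(\|\psi\|^2_{H^{1-\varepsilon}(|x|<R)}+\|\pi\|^2_{H^{-\varepsilon}(|x|<R)}\Big)^{1/2},\qquad(\psi,\pi)\in\mathcal E.
$$
We use only one property of this norm: a bounded sequence in $\mathcal E$ tends to zero in it if its product with each $\chi\in C_c^\infty(\mathbb R^n)$ tends to zero in $H^{1-\varepsilon}\oplus H^{-\varepsilon}$.

**Theorem.** *Assume (H1) and (H2). For all initial data in $\mathcal E$ and every $\varepsilon\ge0$, the solution of (1) satisfies*
$$\lim_{t\to\pm\infty}\operatorname{dist}_\varepsilon(\Psi(t),\mathbf S)=0.$$

### Previous work

For $\varepsilon>0$ this is the main theorem of Komech and Komech [1]. Their strategy, developed in [2] for a point interaction, has three steps:

1. A limit of time translates of the solution has compact time spectrum.
2. The spectrum of its nonlinear term lies in the spectrum of its mean field.
3. By Titchmarsh's convolution theorem [6], the spectrum is then at most one point.

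I know of no simpler proof than that of [1]. The surveys [3, 4] and the Dirac analogue [5] follow the same route. The loss of $\varepsilon$ derivatives is pointed out in [1] as a weakness compared with [2], and I have not found the case $\varepsilon=0$ in the literature.

### What is new

We keep the three steps and replace the machinery behind each.

| Step | In [1] | Here |
|---|---|---|
| Compact spectrum | Fourier–Laplace transform, distributional boundary values, smoothness of the limiting resolvent, a resolvent lower bound, and a weighted $L^2$ estimate | Duhamel's formula from the past and from the future (Lemma 1) |
| Spectral inclusion and recovery of the field | Resolvent representation of the limit, with a separate analysis at $\pm m$ | One use of the spectral theorem (Lemma 2) |
| One frequency | Titchmarsh's theorem, quoted | Poisson's inequality on a large disc (Lemma 3) |

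The proof for $\varepsilon>0$ also needs neither local energy decay nor continuity of the nonlinear flow in negative Sobolev norms. It uses no lemma of [1] and quotes only textbook facts. The case $\varepsilon=0$ is an addendum in Section 4.

Several ingredients have precedents. Pairing the forward and backward Duhamel formulas is familiar from Tao's work on attractors for the Schrödinger equation [7]. The operator in Lemma 2 is a rank-one perturbation at infinite coupling [8]. Lemma 3 is a variant of the classical formulas for the mean type of a function in a half-plane. See Ransford [9] for another short complex-variable proof of Titchmarsh's theorem, and for its history.

## 2. Preliminaries

**Duhamel's formula.** Put $f(t)=F(\langle\rho,\psi(t)\rangle)$. Throughout, $L$ denotes either of $\pm\Lambda$, and $v=\dot\psi-iL\psi$. Equation (1) reads $\dot v=-iLv+f\rho$, that is,
$$
v(t)=e^{-i(t-T)L}v(T)+\int_T^te^{-i(t-s)L}\rho\,f(s)\,ds.\tag{2}
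$$
The nonlinearity is Lipschitz on bounded subsets of $\mathcal E$, so the contraction principle gives unique local solutions. By (2), $\frac d{dt}\|v\|_2^2=2\operatorname{Re}\langle v,f\rho\rangle$. Averaging over the two signs of $L$ shows that $\frac12\|\Psi\|_{\mathcal E}^2+U(\langle\rho,\psi\rangle)$ is constant. Since $U$ is bounded below, the solution is global, and $\Psi$, $v$, $f$ are bounded in $\mathcal E$, $L^2$, $\mathbb C$ respectively.

**The free flow.** For $\phi,w\in L^2$, polar coordinates give
$$
\langle\phi,e^{-it\Lambda}w\rangle=\int_m^\infty e^{-i\omega t}\mu_{\phi,w}(\omega)\,d\omega,\qquad
\mu_{\phi,w}(\omega)=\frac{\omega r^{n-2}}{(2\pi)^n}\int_{S^{n-1}}\overline{\hat\phi(r\theta)}\,\hat w(r\theta)\,d\theta,\tag{3}
$$
where $r=\sqrt{\omega^2-m^2}$. We set $\mu_{\phi,w}=0$ for $\omega\le m$. Since $\mu_{\phi,w}\in L^1$, the Riemann–Lebesgue lemma gives
$$\langle\phi,e^{-itL}w\rangle\to0\qquad(t\to\infty).\tag{4}$$
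The function $\mu_{\rho,\rho}$ is smooth on $(m,\infty)$, and vanishes there only at points of $Z$.

**Time spectrum.** Write $\tilde u(\omega)=\int e^{i\omega t}u(t)\,dt$. For a bounded continuous function $u$ with values in $\mathbb C$ or $L^2$, let $\operatorname{sp}u$ be the support of the distribution $\tilde u$. For a closed set $C\subset\mathbb R$,
$$
\operatorname{sp}u\subset C\iff h*u=0\ \text{ whenever }\ \tilde h\in C_c^\infty(\mathbb R\setminus C).\tag{5}
$$
If $\operatorname{sp}u\subset\{\omega\}$, then $u(t)=e^{-i\omega t}u(0)$, because each scalar component of $e^{i\omega t}u(t)$ is a bounded polynomial.

Let $\mathcal B$ be the algebra of bounded continuous scalar functions with compact spectrum. We use the Paley–Wiener theorem in the following form: every $u\in\mathcal B$ extends to an entire function, and for $c\in\mathbb R$,
$$
\operatorname{sp}u\subset(-\infty,c]\iff|u(x+iy)|\le e^{cy}\sup_{\mathbb R}|u|\quad\text{for all }x\in\mathbb R,\ y\ge0.\tag{6}
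$$
This is [10, Theorem 7.3.1] together with the Phragmén–Lindelöf principle [11, Theorem 6.2.4].

## 3. Proof for $\varepsilon>0$

By time reversal it suffices to treat $t\to+\infty$. We prove the following.

> **Claim.** Every sequence $t_j\to+\infty$ has a subsequence along which $\Psi(t_j)$ converges weakly in $\mathcal E$ to a point of $\mathbf S$.

By Rellich's theorem, weak convergence in $\mathcal E$ implies convergence in $\operatorname{dist}_\varepsilon$ for $\varepsilon>0$. So the Claim gives the theorem for $\varepsilon>0$.

The function $\langle\rho,\psi(t)\rangle$ is bounded and has bounded derivative. By weak compactness and Arzelà–Ascoli, we may pass to a subsequence along which
$$\Psi(t_j)\rightharpoonup\Phi\ \text{ in }\mathcal E,\qquad\langle\rho,\psi(t_j+\cdot)\rangle\to\gamma\ \text{ locally uniformly}.$$
Then $f(t_j+\cdot)\to g:=F(\gamma)$ boundedly and locally uniformly. Let $\beta$ solve the linear problem
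$$\ddot\beta+\Lambda^2\beta=g\rho,\qquad(\beta,\dot\beta)(0)=\Phi.\tag{7}$$
Formula (2) with $T=t_j$ shows that $\Psi(t_j+t)\rightharpoonup(\beta(t),\dot\beta(t))$ for every $t\in\mathbb R$. Hence $(\beta,\dot\beta)$ is bounded in $\mathcal E$ and $\gamma=\langle\rho,\beta\rangle$. In particular, $\beta$ solves (1). It remains to show that $\operatorname{sp}\beta$ has at most one point.

### The spectrum is compact

**Lemma 1.** $\operatorname{sp}\beta\subset K:=[-m,m]\cup Z$.

*Proof.* Let $\hat\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and $L=\pm\Lambda$, and put $k(t)=\langle\phi,e^{-itL}\rho\rangle$. By (3), $\tilde k(\omega)=2\pi\mu_{\phi,\rho}(\pm\omega)$. This function is in $C_c^\infty(\mathbb R)$, so $k$ is a Schwartz function.

Use (2) twice. First take $T=0$. Then let $T\to+\infty$ along a sequence for which the bounded family $e^{iTL}v(T)$ has a weak limit $v_\infty$. This gives
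$$
\begin{aligned}
\langle\phi,v(t)\rangle&=\langle\phi,e^{-itL}v(0)\rangle+\int_0^tk(s)f(t-s)\,ds\\
&=\langle\phi,e^{-itL}v_\infty\rangle-\int_{-\infty}^0k(s)f(t-s)\,ds.
\end{aligned}
$$
Replace $t$ by $t_j+t$ and let $j\to\infty$. By (4) and dominated convergence,
$$
\langle\phi,\dot\beta(t)-iL\beta(t)\rangle=\int_0^\infty k(s)g(t-s)\,ds=-\int_{-\infty}^0k(s)g(t-s)\,ds.\tag{8}
$$
The second equality says that $k*g=0$.

Now let $\tilde h\in C_c^\infty(\mathbb R\setminus K)$. We must show that $h*\beta=0$. Splitting $h$ in two, we may assume that $\tilde h$ is supported in one of the half-lines $\pm(m,\infty)$. Then $h$ is itself one of the kernels $k$: take $L=\pm\Lambda$ and
$$\hat\phi=\overline{\zeta(\lambda)}\,\hat\rho,\qquad\zeta(\omega)=\frac{\tilde h(\pm\omega)}{2\pi\mu_{\rho,\rho}(\omega)}\in C_c^\infty\big((m,\infty)\setminus Z\big).$$
Thus $h*g=0$.

Return to arbitrary $\phi$ and $L$, and convolve the first equality in (8) with $h$. Since $h*g=0$ and the admissible $\phi$ are dense in $L^2$, we get $h*(\dot\beta-iL\beta)=0$ for both signs of $L$. Subtracting gives $h*\beta=0$. ∎

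### The mean field sees every frequency

**Lemma 2.** $\operatorname{sp}g\subset\operatorname{sp}\beta=\operatorname{sp}\gamma$.

*Proof.* By (7) and $\gamma=\langle\rho,\beta\rangle$, both $\operatorname{sp}g$ and $\operatorname{sp}\gamma$ lie in $\operatorname{sp}\beta$. By (5), it suffices to show that $h*\gamma=0$ implies $h*\beta=0$, for Schwartz functions $h$.

Let $P$ be the orthogonal projection of $L^2$ onto $\rho^\perp$, and let $A=P\Lambda^2$ on $H^2\cap\rho^\perp$. Since $\rho\in H^2$, the off-diagonal blocks of $\Lambda^2$ in $L^2=\mathbb C\rho\oplus\rho^\perp$ are bounded. Removing them preserves self-adjointness, so $A$ is self-adjoint in $\rho^\perp$. Clearly $A\ge m^2$.

*The operator $A$ has no eigenvalue $\omega^2$ with $\omega\in Z\cup\{\pm m\}$.* An eigenvector $\phi$ would satisfy $(\Lambda^2-\omega^2)\phi=\kappa\rho$ for some $\kappa\in\mathbb C$. Then $\hat\phi=\kappa\hat\rho/(\lambda^2-\omega^2)$ almost everywhere, so $\kappa\ne0$ and
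$$0=\langle\rho,\phi\rangle=\kappa\,(2\pi)^{-n}\int\frac{|\hat\rho|^2}{\lambda^2-\omega^2}\,d\xi.$$
For $\omega\in Z$ this contradicts (H2). For $\omega=\pm m$ it is impossible because the integrand is nonnegative and $\rho\not\equiv0$.

Now suppose $h*\gamma=0$, and put $b=h*\beta$. Then $b(t)\in\rho^\perp$. By (7), $\Lambda^2b=(h*g)\rho-\ddot h*\beta$, so $b$ is a smooth $H^2$-valued function, bounded together with its derivatives. Applying $P$ gives
$$\ddot b+Ab=0.$$
Hence, for $M=\pm\sqrt A$, the function $w=\dot b-iMb$ satisfies $w(t)=e^{-itM}w(0)$.

If $\tilde q\in C_c^\infty(\mathbb R\setminus K)$, then $q*b=0$ by Lemma 1, and so
$$0=(q*w)(t)=\tilde q(M)\,w(t).$$
The spectral measure of $w(t)$ with respect to $M$ is therefore carried by $K\cap\{|\omega|\ge m\}=Z\cup\{\pm m\}$. This finite set contains no eigenvalue of $M$, so $w=0$. As this holds for both signs of $M$, we get $b=0$. ∎

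### Top frequencies add

For nonzero $u\in\mathcal B$, put $\tau(u)=\max\operatorname{sp}u$.

**Lemma 3 (Titchmarsh).** *For nonzero $u_1,u_2\in\mathcal B$, we have $\tau(u_1u_2)=\tau(u_1)+\tau(u_2)$.*

*Proof.* The product is nonzero because the factors are entire. Let $I_R(u)$ be the mean of $\log|u|$ over the circle $|\zeta-iR|=R$. Since $I_R(u_1u_2)=I_R(u_1)+I_R(u_2)$, it suffices to prove
$$\tau(u)=\lim_{R\to\infty}I_R(u)/R.$$
Multiplying $u$ by $ae^{-ict}$, with $a>0$ and $c\in\mathbb R$, adds $c$ to $\tau(u)$ and $cR+\log a$ to $I_R(u)$. So we may assume $\tau(u)=0$ and $\sup_{\mathbb R}|u|=1$. By (6), $\log|u|\le0$ in the closed upper half-plane, and hence $I_R(u)\le0$.

Fix $z=x+iy$ with $y>0$. For large $R$, the point $z$ lies inside the circle, and its Poisson kernel satisfies
$$\frac{R^2-|z-iR|^2}{|\zeta-z|^2}\ge\frac{2Ry-|z|^2}{4R^2}\ge\frac y{4R}.$$
Since $\log|u|$ is subharmonic and nonpositive on the closed disc, Poisson's inequality gives
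$$\log|u(z)|\le\frac y4\cdot\frac{I_R(u)}R\qquad\text{for all large }R.$$
Suppose $I_R(u)/R\le-\delta<0$ along a sequence $R\to\infty$. Then $|u(z)|\le e^{-\delta y/4}$ throughout the upper half-plane. By (6), $\tau(u)\le-\delta/4$, a contradiction. ∎

### Proof of the Claim

By Lemmas 1 and 2, $\gamma\in\mathcal B$. Suppose $\operatorname{sp}\gamma$ has diameter $d>0$. Since $\operatorname{sp}\bar\gamma=-\operatorname{sp}\gamma$, we have $\tau(\gamma)+\tau(\bar\gamma)=d$. Lemma 3 gives
$$\tau(\gamma^l\bar\gamma^{\,l-1})=\tau(\gamma)+(l-1)d.$$
In the sum $g=-\sum_{l\le p}2l\,a_l\gamma^l\bar\gamma^{\,l-1}$, the top frequency of the term $l=p$ therefore lies above the spectra of all other terms and cannot cancel. Thus
$$\tau(g)=\tau(\gamma)+(p-1)d>\tau(\gamma),$$
contradicting Lemma 2.

So $\operatorname{sp}\beta=\operatorname{sp}\gamma\subset\{\omega\}$ for some real $\omega$, and $\beta(t)=e^{-i\omega t}\beta(0)$. Since $\beta$ solves (1), we have $\Phi\in\mathbf S$. This proves the Claim, and with it the main theorem of [1]. ∎

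## 4. The local energy norm: $\varepsilon=0$

Keep the subsequence from Section 3, and let $\chi\in C_c^\infty(\mathbb R^n)$. It suffices to show that $\chi\psi(t_j)$, $\chi\nabla\psi(t_j)$ and $\chi\dot\psi(t_j)$ converge strongly in $L^2$, since the limits must then be the weak ones. Each of these is a linear combination of sequences $\chi Nv(t_j)$, where $L=\pm\Lambda$ and $N$ is one of the bounded Fourier multipliers $1$, $\Lambda^{-1}$, $\partial_{x_l}\Lambda^{-1}$.

If $w$ is a Schwartz function and $\hat w$ vanishes near $0$, then
$$\|\chi e^{-isL}w\|_2\le C_{\chi,w}(1+|s|)^{-2}.\tag{9}$$
To see this, integrate by parts twice in the Fourier integral, using
$$e^{\mp is\lambda}=\pm\frac{i\lambda}{s|\xi|^2}\,\xi\cdot\nabla_\xi\, e^{\mp is\lambda}.$$
By density and unitarity, (9) implies that $\|\chi e^{-isL}w\|_2\to0$ as $s\to\infty$ for every $w\in L^2$.

Use a smooth frequency cutoff to write $N=N_0+N_1$, where the symbol of $N_0$ has compact support and that of $N_1$ vanishes near $0$. The operator $\chi N_0$ is Hilbert–Schmidt and $v(t_j)$ converges weakly, so $\chi N_0v(t_j)$ converges strongly. For the other part, (2) gives
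$$
\chi N_1v(t_j)=\chi e^{-it_jL}N_1v(0)+\int_0^{t_j}\big(\chi e^{-isL}N_1\rho\big)\,f(t_j-s)\,ds.
$$
The first term tends to zero. The integral converges in $L^2$ by dominated convergence, using (9) with $w=N_1\rho$ and the bounded convergence $f(t_j-s)\to g(-s)$. This completes the proof of the Theorem. ∎

## 5. Remarks on (H2)

1. Finiteness of $Z$ was used only to know that $K$ is bounded and that a measure carried by $Z\cup\{\pm m\}$ is atomic. The set $K$ is always closed. So the same proof works if $Z$ is bounded and countable and $\sigma\ne0$ on $Z$.

2. Lemma 2 explains the condition on $\sigma$. For $\omega\in Z$, we have $\sigma(\omega)=0$ exactly when $\omega^2$ is an eigenvalue of $A$, with eigenvector $\hat\phi=\hat\rho/(\lambda^2-\omega^2)$. This mode is invisible to the mean field. It is the second harmonic in the two-frequency counterexample of [1, Section 4].
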